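\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Real}{Re}
\def\R{\mathbb R}
\def\H{\mathfrak H}
\def\HH{\mathcal H}
\def\ep{\varepsilon}

\title{Indefinite Sturm--Liouville operators with a conditional basis of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a weight $r\in C^\infty[-1,1]$ for which the eigenfunctions of the Dirichlet problem $-u''=\lambda ru$, ordered by $|\lambda|$, form a Schauder basis of $L^2((-1,1),|r|dx)$ that is not unconditional. Thus all eigenfunction expansions converge in norm although $\infty$ is a singular critical point. The weight changes sign infinitely often, and this cannot be avoided: if there are finitely many sign changes, then a normalized Schauder basis of root functions, in whatever order, is a Riesz basis. We also give a weight with one sign change that satisfies Volkmer's inequality while its eigenfunctions are not a basis in any order.
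\end{abstract}

\section{Introduction}

We study the convergence of eigenfunction expansions for the problem
\begin{equation}\label{eq}
-u''(x)=\lambda\,r(x)u(x),\quad x\in(-1,1),\qquad u(-1)=u(1)=0 .
\end{equation}
The weight $r\in L^1(-1,1)$ is real, is nonzero a.e., and takes both signs. The points where its sign changes are called \emph{turning points}. The operator of the problem,
\[
A=-\frac1r\,\frac{d^2}{dx^2},
\]
acts in $\H=L^2((-1,1),|r|dx)$. It is not self-adjoint in $\H$, but it is self-adjoint and positive with respect to the indefinite inner product
\[
[f,g]=\int_{-1}^1 f\overline g\,r\,dx .
\]
Its eigenvalues $\lambda_n$ are real and simple, and its eigenfunctions $u_n$ are complete in $\H$. With the normalization $[u_n,u_n]=\sgn\lambda_n$, each $f\in\H$ has the formal expansion
\begin{equation}\label{exp}
f\sim\sum_n(\sgn\lambda_n)\,[f,u_n]\,u_n .
\end{equation}

A sequence is a \emph{Schauder basis} if every vector has a unique norm convergent expansion in it, the terms being summed in the given order. The basis is \emph{conditional} if some rearrangement destroys the convergence of some expansion. A \emph{Riesz basis} is the image of an orthonormal basis under an isomorphism.

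Expansions \eqref{exp} are used to solve forward-backward diffusion equations \cite{Be}. Their unconditional convergence has been studied in detail. It is equivalent to the Riesz basis property of $\{u_n\}$, to the similarity of $A$ to a self-adjoint operator, and to the regularity of the critical point $\infty$ of $A$ in the sense of \cite{La}. Beals \cite{Be} proved it for weights with a power behaviour at the turning point; see also \cite{CL}. Volkmer \cite{Vo} showed that it can fail, and explicit examples were given in \cite{AP,F98}. Parfenov \cite{Pa} found a criterion for odd weights; another approach is due to Kostenko \cite{Ko13}, and an extension is in \cite{CFK}. Karabash and Kostenko \cite{KK} obtained a necessary condition in terms of Weyl functions. \'Curgus, Derkach and Trunk \cite{CDT} proved that this condition is sufficient in the case of one turning point.

These criteria do not say whether \eqref{exp} converges when the Riesz basis property fails. Fleige \cite{F09} exhibited, for certain such weights, functions that have no expansion. On the other hand, conditional bases of a Hilbert space have been known since Babenko \cite{Ba}, and Semenov \cite{Se} has recently found one that consists of exponentials in $L^2(-\pi,\pi)$. We know of no earlier answer to the corresponding question for \eqref{eq}.

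\begin{problem}
Can the eigenfunctions of \eqref{eq} form a conditional basis? Equivalently, can all expansions \eqref{exp} converge while $\infty$ is a singular critical point?
\end{problem}

We show that they can, with a smooth weight and in the natural order of the eigenvalues. We also show that they cannot, in any order, when the number of turning points is finite.

Section \ref{s:pre} collects the facts on $A$ that we use. The two main theorems are stated in Section \ref{s:main}. The case of finitely many turning points is treated in Section \ref{s:res} by means of resolvent estimates. The conditional basis is constructed in Section \ref{s:ex}, which does not depend on Section \ref{s:res}. In Section \ref{s:vol} we show that Volkmer's inequality, a known necessary condition for the Riesz basis property, does not guarantee any basis property.

\textbf{Notation:} $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of $\H$, and $J$ is multiplication by $\sgn r$, so that $[f,g]=(Jf,g)$. The space $\HH=W_0^{1,2}(-1,1)$ carries the scalar product $\langle u,v\rangle=\int u'\overline{v'}\,dx$ and the norm $\|\cdot\|_\HH$. The letter $C$ denotes positive constants that may change from line to line.

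\section{Preliminaries}\label{s:pre}

\subsection{The differential operator.}

The space $\HH$ is embedded in $\H$ densely and compactly. The inverse $K=A^{-1}$ is determined by
\[
\langle Kf,v\rangle=[f,v],\qquad f\in\H,\quad v\in\HH .
\]
Its restriction to $\HH$ is compact, self-adjoint and injective. Hence the eigenfunctions $u_n$ form an orthogonal basis of $\HH$, with $\|u_n\|_\HH^2=|\lambda_n|$ and $[u_n,u_k]=0$ for $n\ne k$. For a bounded set $\Delta\subset\R$ put
\[
E(\Delta)f=\sum_{\lambda_n\in\Delta}(\sgn\lambda_n)[f,u_n]u_n .
\]
This projection is symmetric with respect to $[\cdot,\cdot]$. On $\HH$ it is an orthogonal projection, and there it is defined for unbounded $\Delta$ too.

For $u\in\HH$ we introduce the \emph{coefficient norm}
\[
\|u\|_*^2=\sum_n|[u,u_n]|^2=\langle|K|u,u\rangle .
\]
Expanding in the basis $\{u_n\}$ gives, for $u,v\in\HH$,
\begin{equation}\label{star}
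|[u,v]|\le\|u\|_*\|v\|_*,\qquad
\|u\|_*^2\le\|u\|_\HH\|Ku\|_\HH,\qquad
\|E(\Delta)u\|_*\le\|u\|_* .
\end{equation}

The next lemma is a form of the Heinz inequality.

\begin{lemma}\label{l:heinz}
Let $\beta$ be a Hermitian form on $\HH$ with $|\beta(u,v)|\le C\|u\|_\HH\|Kv\|_\HH$. Then $|\beta(u,u)|\le C'\|u\|_*^2$.
\end{lemma}

\begin{proof}
Let $u^{(i)}=E(\{2^i\le|\lambda|<2^{i+1}\})u$. Then $\|u^{(i)}\|_\HH\le2^{(i+1)/2}\|u^{(i)}\|_*$ and $\|Ku^{(i)}\|_\HH\le2^{-i/2}\|u^{(i)}\|_*$. Since $\beta$ is Hermitian,
\[
|\beta(u^{(i)},u^{(l)})|\le\sqrt2\,C\,2^{-|i-l|/2}\|u^{(i)}\|_*\|u^{(l)}\|_* .
\]
Sum over $i$ and $l$.
\end{proof}

\subsection{Bases and the critical point $\infty$.}

Since $\{u_n\}$ is complete, it is a Schauder basis in a given order if and only if the partial sum projections of \eqref{exp} are uniformly bounded in $\H$. The following equivalences are standard (cf. \cite{CL}).

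\begin{proposition}\label{p:eq}
The following statements are equivalent:
\begin{description}
\item[(i)] $\{u_n\}$ is a Riesz basis, that is, $\|\cdot\|$ and $\|\cdot\|_*$ are equivalent on $\HH$;
\item[(ii)] $\{u_n\}$ is an unconditional basis;
\item[(iii)] $A$ is similar to a self-adjoint operator;
\item[(iv)] $E([0,R])$ and $E([-R,0])$ are bounded uniformly in $R>0$, that is, $\infty$ is a regular critical point;
\item[(v)] $\sum_n|[f,u_n]|^2\le C\|f\|^2$ for all $f\in\H$.
\end{description}
\end{proposition}

\begin{proof}
Clearly (i) implies (ii) and (iii), and each of these implies (iv). The identity
\[
\sum_{|\lambda_n|\le R}|[f,u_n]|^2=\big[(E([0,R])-E([-R,0]))f,f\big]
\]
shows that (iv) implies (v). If (v) holds, then $\|u\|_*\le C\|u\|$ and $|[u,f]|\le C\|u\|_*\|f\|$ for $u\in\HH$, $f\in\H$. This gives (i).
\end{proof}

\section{Main results}\label{s:main}

\subsection{Existence of conditional bases.}

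\begin{theorem}\label{t:ex}
There is a real function $r\in C^\infty[-1,1]$, whose zeros in $[-1,1)$ are simple and accumulate only at $1$, with the following properties:
\begin{description}
\item[(i)] the eigenfunctions of \eqref{eq}, enumerated so that $|\lambda_1|\le|\lambda_2|\le\dots$, form a Schauder basis of $\H$;
\item[(ii)] this basis is conditional;
\item[(iii)] $\infty$ is a singular critical point of $A$, and $A$ is not similar to a self-adjoint operator.
\end{description}
\end{theorem}

\begin{remark}
For this weight the projections $E([-R,R])$ converge strongly to $I$, whereas $\sup_R\|E([0,R])\|=\infty$. So for some $f$ the convergent series \eqref{exp} splits, according to the sign of $\lambda_n$, into two divergent series.
\end{remark}

\subsection{Weights with finitely many turning points.}

Suppose now that there are points $-1=x_0<x_1<\dots<x_m<x_{m+1}=1$ such that $r$ has constant sign a.e. on each interval $(x_j,x_{j+1})$. Here we also allow a real potential $q\in L^1(-1,1)$ and consider
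\[
A_q=\frac1r\Big(-\frac{d^2}{dx^2}+q\Big)
\]
with Dirichlet boundary conditions. The spectrum of $A_q$ is discrete, and all but finitely many eigenvalues are real and algebraically simple \cite{CL}.

\begin{theorem}\label{t:fin}
Let $r$ have finitely many turning points. If a system of root functions of $A_q$ is a Schauder basis of $\H$ in some order, then after normalization it is a Riesz basis.
\end{theorem}

Every criterion for the Riesz basis property in this class is therefore also a criterion for the convergence of expansions. Here is one example.

\begin{corollary}
Let $r$ be odd and positive a.e. on $(0,1)$. The eigenfunctions of \eqref{eq} can be arranged into a Schauder basis if and only if, for some $t\in(0,1)$,
\[
\int_0^{tx}r\,ds\le\frac12\int_0^x r\,ds,\qquad 0<x<1 .
\]
\end{corollary}

\begin{proof}
By Parfenov's theorem \cite{Pa} (see \cite[Theorem 3.1]{CFK}), this condition is equivalent to the Riesz basis property. Apply Theorem \ref{t:fin}.
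\end{proof}

\section{Resolvent estimates}\label{s:res}

Throughout this section $r$ has the turning points $x_1,\dots,x_m$.

\subsection{Diagonal operators.}

The splitting into blocks in the next proof is in the spirit of James's estimates for bases \cite{Ja}.

\begin{lemma}\label{l:diag}
Let $\{e_n\}$ be a Schauder basis of a Hilbert space, with partial sum projections $P_k$, $P_0=0$, and let $M=\sup_{k,l}\|P_l-P_k\|$. Let $B$ be a bounded operator with $Be_n=b_ne_n$, $|b_n|\le1$. If $\|Bf\|\le\|f\|$ on a subspace of codimension at most $m$, then $\|B\|\le2M^2(m+1)^2$.
\end{lemma}

\begin{proof}
Put $\Lambda=M^2(m+1)$ and $k_0=0$. Let $k_i$ be the least $k>k_{i-1}$ with $\|B(P_k-P_{k_{i-1}})\|>\Lambda$, as long as such a $k$ exists, and put $\Pi_i=P_{k_i}-P_{k_{i-1}}$. Then $\|B\Pi_i\|\le\Lambda+M$, and there is a unit vector $f_i\in\ran\Pi_i$ with $\|Bf_i\|>\Lambda/M$.

Suppose that $k_{m+1}$ exists. Then the given subspace contains a vector $f=\sum_{i=1}^{m+1}c_if_i$ with $\max_i|c_i|=|c_l|=1$ for some $l$. Hence
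\[
\Lambda/M<\|Bf_l\|=\|\Pi_lBf\|\le M\|f\|\le M(m+1),
\]
which is false. So the process stops after at most $m$ steps, and $\|BP_k\|\le(m+1)(\Lambda+M)$ for all $k$. Let $k\to\infty$.
\end{proof}

\subsection{Weyl solutions.}

For $m=1$ the next proposition follows from known results. The first half of its proof is the test of the resolvent formula on Weyl solutions from \cite{KK}, and the second half corresponds to the sufficiency theorem of \cite{CDT}. We give a proof for all $m$.

\begin{proposition}\label{p:lrg}
If $\|(A-iy)^{-1}\|\le C/y$ for all large $y>0$, then $\{u_n\}$ is a Riesz basis.
\end{proposition}

\begin{proof}
Let $w$ stand for $r$ or $|r|$, and let $A^w=-w^{-1}d^2/dx^2$ with Dirichlet conditions at $\pm1$. Let $A_0^w$ be the direct sum of the Dirichlet operators on the intervals $(x_j,x_{j+1})$. The operators $A^{|r|}$, $A_0^{|r|}$, $A_0^r$ are self-adjoint in $\H$. If $S$ is one of them, then $\|u\|_\HH=\||S|^{1/2}u\|$ on its domain, and so
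\begin{equation}\label{sq}
\int_0^\infty\|(S-iy)^{-1}f\|_\HH^2\,dy=\frac\pi2\|f\|^2 .
\end{equation}
For $A=A^r$, expansion in the basis $\{u_n\}$ of $\HH$ gives
\begin{equation}\label{sqA}
\int_0^\infty\|(A-iy)^{-1}f\|_\HH^2\,dy=\frac\pi2\sum_n|[f,u_n]|^2 .
\end{equation}

\textbf{1.} Let $y\ge1$ and $1\le j\le m$. Let $\psi_j=\psi_j^w\in\HH$ solve $-\psi''=iyw\psi$ on each of the intervals, with $\psi_j(x_j)=1$ and $\psi_j(x_k)=0$ for $k\ne j$. On each interval $\psi_j^r$ equals $\psi_j^{|r|}$ or its complex conjugate. Hence the numbers
\[
X_j=\|\psi_j\|_\HH^2\ge1,\qquad Y_j=y\|\psi_j\|^2
\]
do not depend on $w$. Put
\[
D_{jk}^w=\int(\psi_j'\psi_k'-iyw\psi_j\psi_k)\,dx
=\langle\psi_j,\psi_k\rangle-iy\int w\psi_j\overline{\psi_k}\,dx .
\]
The second equality holds because $\psi_k-\overline{\psi_k}$ vanishes at all the points $x_l$. Since $D_{jk}^w=D_{kj}^w$, the scalar product and the integral on the right are real. In particular,
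\[
\Real D^w_{jj}=X_j,\qquad D_{jj}^{|r|}=X_j-iY_j .
\]

We have $D_{jk}^w=0$ if $|j-k|>1$. Further, $D^w_{j,j+1}=-1/s(x_{j+1},iy)$, where $s(\cdot,\lambda)$ solves $-s''=\lambda ws$ with $s(x_j)=0$, $s'(x_j)=1$. The entire function $s(x_{j+1},\cdot)$ has order at most $1/2$ and infinitely many zeros, all of them real. Its Hadamard product shows that $D^w_{j,j+1}=O(y^{-2})$. As $w$ has constant sign on $(x_j,x_{j+1})$, it follows that
\[
|D^w_{jk}|+|\langle\psi_j,\psi_k\rangle|+y|(\psi_j,\psi_k)|=O(y^{-2}),\qquad j\ne k .
\]

Let $u=(A^w-iy)^{-1}f$ and $\xi_j=\xi_j^w=u(x_j)$. Then
\[
u=(A_0^w-iy)^{-1}f+\varphi^w,\qquad\varphi^w=\sum_j\xi_j\psi_j,\qquad
\sum_kD^w_{jk}\xi_k=F_j^w:=\int wf\psi_j\,dx .
\]
From $\|u\|_\HH^2\le\|f\|\|u\|$ we get $|\xi_j|\le\|u\|_\HH\le C\|f\|$. Therefore
\begin{gather}
D^w_{jj}\xi_j=F^w_j+O(y^{-2}\|f\|),\qquad
y(\varphi^w,\psi_j)=Y_j\xi_j+O(y^{-2}\|f\|),\label{k1}\\
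\|\varphi^w\|_\HH^2=\sum_jX_j|\xi_j|^2+O(y^{-2}\|f\|^2).\label{k2}
\end{gather}

\textbf{2.} We claim that for all large $y$
\begin{equation}\label{D}
Y_j\le C|D_{jj}^r| .
\end{equation}
We may assume that $Y_j\ge1$. Take $w=r$ and $f=J\overline{\psi_j}$. Then $F_j^r=\|f\|^2=Y_j/y$ and $y^{-2}\|f\|\le y^{-3/2}\|f\|^2$. The hypothesis gives $y\|\varphi^r\|\le C\|f\|$. So the second relation in \eqref{k1} yields $|\xi_j|\le C/y$. The first one then yields $Y_j\le C|D_{jj}^r|+Cy^{-3/2}Y_j$, and \eqref{D} follows.

\textbf{3.} By \eqref{D}, $|D_{jj}^{|r|}|\le C|D_{jj}^r|$. Let $f$ be real and supported in one of the intervals, so that $|F_j^r|=|F_j^{|r|}|$. Using \eqref{k1} and $X_j\le|D_{jj}^r|^2$, we find
\[
X_j|\xi_j^r|^2\le CX_j|\xi_j^{|r|}|^2+Cy^{-4}\|f\|^2 .
\]
By \eqref{k2}, $\|\varphi^r\|_\HH^2\le C\|\varphi^{|r|}\|_\HH^2+Cy^{-2}\|f\|^2$ for large $y$. Together with \eqref{sq} and the bound $\|(A-iy)^{-1}f\|_\HH\le C\|f\|$, valid for all $y>0$, this shows that \eqref{sqA} is at most $C\|f\|^2$. Every $f\in\H$ is a combination of $2(m+1)$ functions of the kind just considered. So condition (v) of Proposition \ref{p:eq} holds.
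\end{proof}

\subsection{Proof of Theorem \ref{t:fin}.}

Let $X$ be the closed span of the basis elements that belong to real, algebraically simple eigenvalues. These elements form a Schauder basis of $X$. The remaining ones span a finite-dimensional invariant complement of $X$, on which $(A_q-iy)^{-1}=O(1/y)$.

Let $y$ be large. If $u=(A_q-iy)^{-1}f$ vanishes at $x_1,\dots,x_m$, then $u$ is also the image of $f$ under the resolvent of the self-adjoint direct sum of Dirichlet operators. In that case $y\|u\|\le\|f\|$. Thus Lemma \ref{l:diag} applies to $B=y(A_q-iy)^{-1}$ on $X$. Since the coefficients are real, we obtain
\[
\|(A_q\pm iy)^{-1}\|\le C/y .
\]

Next we remove the potential. Let $u=(A-iy)^{-1}f$ and $v=(A_q+iy)^{-1}g$. Integration by parts gives
\[
[u,g]=[f,v]+\int qu\overline v\,dx,\qquad
\|v\|_\HH^2+\int q|v|^2dx=\Real[g,v].
\]
The embedding of $\HH$ in $C[-1,1]$ is compact, so $\int|q||v|^2dx\le\frac12\|v\|_\HH^2+C\|v\|^2$. Hence $\|v\|_\HH^2\le C\|g\|^2/y$. Also $\|u\|_\HH^2\le\|f\|\|u\|$. Taking the supremum over $\|g\|=1$, we get
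\[
\|u\|\le C\|f\|/y+C(\|f\|\|u\|/y)^{1/2},
\]
and so $\|u\|\le C\|f\|/y$. By Proposition \ref{p:lrg}, $A$ has a Riesz basis of eigenfunctions.

The existence of a Riesz basis of root functions does not depend on $q\in L^1$ \cite[Corollary 2.4(i)]{CFK}. Hence $A_q$ has one. Up to order and scalar factors, it differs from the given basis only in finitely many elements, which span the same space. This proves the theorem.\hfill$\square$

\section{A smooth weight with a conditional eigenbasis}\label{s:ex}

We prove Theorem \ref{t:ex}. The weight is built from cells, each of which carries two almost parallel modes with opposite eigenvalues. We couple $N$ cells weakly, in such a way that the positive and the negative modes both spread over the chain as discrete sines. The partial sums of \eqref{exp} then imitate those of a sine series with a power weight, as in Babenko's example \cite{Ba}. Finally we join chains of growing length. Finite blocks of growing conditionality are also used, for exponentials, in \cite{Se}.

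\subsection{Finite chains.}

We use the Liouville transformation familiar from the Camassa--Holm equation \cite{BSS}. It sends $u(x)$ to $u(\tanh t)\cosh t$ and turns \eqref{eq} into
\[
-u''+u=\lambda\rho u\quad\text{on }\R,\qquad\rho(t)=r(\tanh t)\cosh^{-4}t .
\]
It identifies $\H$ with $L^2(\R,|\rho|dt)$ and $\HH$ with $W^{1,2}(\R)$, where
\[
\langle u,v\rangle=\int(u'\overline{v'}+u\overline v)\,dt .
\]
We keep the notation of Section \ref{s:pre} and write $\|u\|_U$ for the norm of $W^{1,2}(U)$. For a finite real measure $\mu$, the self-adjoint operator $K_\mu$ in $\HH$ is defined by $\langle K_\mu u,v\rangle=\int u\overline v\,d\mu$. Thus $K=K_\rho$.

For $N\ge1$ and $1\le j,n\le N$ put
\[
h_j=\frac j{4N},\qquad w_j=\Big(\frac Nj\Big)^{1/2},\qquad
s_n(j)=\sqrt{\frac2{N+1}}\,\sin\frac{\pi nj}{N+1}.
\]
The vectors $s_n$ form an orthonormal basis of $\mathbb C^N$. The first lemma is a discrete version of Babenko's estimate.

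\begin{lemma}\label{l:sine}
The matrices $S_l(i,j)=\sum_{n\le l}s_n(i)s_n(j)$, $l\le N$, have norm at most $9$ in each of the weighted spaces $\ell^2(w)$ and $\ell^2(1/w)$.
\end{lemma}

\begin{proof}
The formula for the Dirichlet kernel gives $|S_l(i,j)|\le|i-j|^{-1}$ for $i\ne j$. Hence the entries of $w^{\pm1/2}S_lw^{\mp1/2}-S_l$ are bounded in modulus by
\[
k(i,j)=\min(i,j)^{-1/4}\max(i,j)^{-3/4}.
\]
Since $\sum_jk(i,j)j^{-1/2}\le8\,i^{-1/2}$, Schur's test bounds the norm of this matrix in $\ell^2$ by $8$. Finally, $S_l$ is an orthogonal projection in $\ell^2$.
\end{proof}

The second lemma describes one chain. It is proved in Subsection \ref{ss:chain}.

\begin{lemma}\label{l:chain}
There is an absolute constant $C$ such that for every $N\ge1$ and $\theta\in(0,1)$ one can find
\begin{itemize}
\item a real function $\varrho\in C_0^\infty(\R)$ and an interval $\Omega=[\alpha,\beta]$;
\item disjoint closed intervals $U_1,\dots,U_N\subset\Omega$ with centres $p_j$, and real functions $\Phi_j,\Psi_j\in\HH$ supported in $U_j$;
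\item numbers $\kappa_1,\dots,\kappa_N\in(\frac12,\frac32)$ and $\gamma\in(0,\frac14)$ with $\kappa_n-\kappa_{n+1}>2\gamma$,
\end{itemize}
with the following properties.
\begin{description}
\item[(B1)] The function $\varrho$ vanishes outside $(\alpha-1,\beta+1)$ and is positive on $(\alpha-1,\alpha]\cup[\beta,\beta+1)$. It has finitely many zeros in $\Omega$, among them the $p_j$. For each such zero $z$, it is a nonzero multiple of $t-z$ on $[z-d_z,z+d_z]$, where $d_{p_j}=h_j/2$ and $d_z=1/8$ for the other zeros. These intervals are disjoint and lie in $\Omega$.
\item[(B2)] $\int\Phi_j^2\varrho=\int\Psi_j^2\varrho=0$, $\int\Phi_j\Psi_j\varrho=1$, and
\[
C^{-1}w_j\le\int\Phi_j^2|\varrho|\le Cw_j,\qquad\int\Psi_j^2|\varrho|\le Cw_j^{-1}.
\]
\item[(B3)] $\|\Phi_j\|_\HH+\|\Psi_j\|_\HH\le C$, and for all $u\in\HH$
\begin{gather*}
\Big|\int u\Phi_j\varrho\Big|+\Big|\int u\Psi_j\varrho\Big|\le C\|u\|_{U_j},\\
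|u(p_j)|\le C\Big|\int u\Psi_j\varrho\Big|+Ch_j^{1/2}\|u\|_{U_j}.
\end{gather*}
\item[(B4)] For $1\le n\le N$ and $\sigma=\pm1$ let $V_n^\sigma=2^{-1/2}\sum_js_n(j)(\Phi_j+\sigma\Psi_j)$. There is $G_n^\sigma\in\HH$, supported in $\Omega$, such that
\[
\|G_n^\sigma-V_n^\sigma\|_\HH\le\theta,\qquad
\|(K_\varrho-\sigma\kappa_n)G_n^\sigma\|_\HH\le\theta\gamma .
\]
\end{description}
\end{lemma}

\subsection{Proof of Theorem \ref{t:ex}.}

\textbf{1. The weight.} For each $N$ apply Lemma \ref{l:chain} with $\theta=16^{-N}$. Denote the resulting function and interval by $\varrho_N$ and $\Omega_N=[\alpha_N,\beta_N]$. The dependence of the other objects on $N$ is not displayed. Translate the chains so that $\alpha_1=1$ and $\alpha_{N+1}=\beta_N+1$. Let $\varrho_0$ be smooth, equal to $\cosh^{-4}t$ for $t\le0$, positive for $t<1$ and zero for $t\ge1$. Put
\[
\rho=\varrho_0+\sum_{N\ge1}\ep_N\varrho_N,\qquad0<\ep_{N+1}\le\ep_N/8 .
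\]
Here $\ep_N$ is so small that the term of $r$ corresponding to $\ep_N\varrho_N$ has $C^N$ norm at most $2^{-N}$. Then $r\in C^\infty[-1,1]$. Moreover, $\rho=\ep_N\varrho_N$ on $\Omega_N$ and $\rho>0$ outside these intervals. So the zeros of $r$ are as stated.

Number the pairs $(N,n)$ lexicographically by $k=1,2,\dots$, and put
\[
v_k^\sigma=\ep_N^{-1/2}V_n^\sigma,\qquad
\Delta_k=\big\{\lambda\in\R\setminus\{0\}:\ \big||\lambda|^{-1}-\ep_N\kappa_n\big|\le\ep_N\gamma\big\}.
\]
By the choice of $\kappa_n$, $\gamma$ and $\ep_N$,
\begin{equation}\label{order}
|\lambda|<|\lambda'|\quad\text{if}\quad\lambda\in\Delta_k,\ \lambda'\in\Delta_{k'},\ k<k' .
\end{equation}
By (B2), the vectors $v_k^\sigma$ are pairwise orthogonal with respect to $[\cdot,\cdot]$, and $[v_k^\sigma,v_k^\sigma]=\sigma$. In the rest of the proof all constants are independent of $N$ and $k$.

\textbf{2. Model projections.} Put $Q_0=0$ and
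\[
Q_kf=\sum_{k'\le k}\ \sum_{\sigma=\pm1}\sigma[f,v_{k'}^\sigma]v_{k'}^\sigma .
\]
We show that
\begin{equation}\label{Qk}
\|v_k^\sigma\|\le C,\qquad\|Q_k\|\le C .
\end{equation}
The first bound holds because $\|v_k^\sigma\|^2\le C\sum_js_n(j)^2w_j\le CN^{-1}\sum_jw_j\le C$. For the second, note that the terms with a fixed $N$ and $n\le l$ add up to
\begin{equation}\label{block}
\ep_N^{-1/2}\sum_j\big((S_la)_j\Phi_j+(S_lb)_j\Psi_j\big),
\end{equation}
where $a_i=\ep_N^{-1/2}[f,\Psi_i]$ and $b_i=\ep_N^{-1/2}[f,\Phi_i]$. By (B2),
\[
\sum_i\big(w_i|a_i|^2+w_i^{-1}|b_i|^2\big)\le C\int_{\Omega_N}|f|^2|\rho|\,dt .
\]
By (B2) and Lemma \ref{l:sine}, the squared norm of \eqref{block} is bounded by a constant times the same integral. The function \eqref{block} is supported in $\Omega_N$, and these intervals are disjoint. This proves \eqref{Qk}.

Summing over all the complete chains, we obtain a bounded projection in $\H$, symmetric with respect to $[\cdot,\cdot]$:
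\[
Qf=\sum_N\ep_N^{-1}\sum_j\big([f,\Psi_j]\Phi_j+[f,\Phi_j]\Psi_j\big).
\]
By (B3), $Q$ is also bounded in $\HH$.

\textbf{3. The complement of the model space.} We prove that
\begin{equation}\label{compl}
\|(I-Q)u\|\le C\|u\|_*,\qquad\|(I-Q)u\|_*\le C\|u\|,\qquad u\in\HH .
\end{equation}
For this we correct $J$ at the turning points, following the method of \cite{Be,CL}.

Let $z$ be a zero of $\rho$. The dilation $(T_zf)(z+t)=2f(z+2t)$ is unitary in $L^2((z,\infty),(t-z)dt)$, and $(T_z^*f)(z+t)=\frac12f(z+t/2)$. Let $\zeta_z(t)=1-2(t-z)/d_z$ on $(z,z+d_z/2)$ and $\zeta_z=0$ elsewhere. Put
\[
B_z=4\,\zeta_z(2-T_z-T_z^*)\zeta_z,\qquad W=J\Big(I+\sum_zB_z\Big).
\]
On the support of $\zeta_z$ the weight $|\rho|$ is a multiple of $t-z$. Hence $0\le B_z\le16$ in $\H$. The operators $B_z$ act on disjoint intervals, so $JW$ is bounded and self-adjoint in $\H$, and $JW\ge I$.

For $u\in\HH$ we have $(B_zu)(z+0)=-2u(z)$. Since $\rho$ changes sign at $z$, the function $Wu$ is continuous at $z$. Direct differentiation gives
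\[
\|B_zu\|_{(z,\infty)}^2\le C\int_z^{z+d_z}|u'|^2dt+Cd_z^{-1}|u(z)|^2 .
\]
If $z$ is not one of the centres $p_j$, then $d_z=1/8$, and the right side is at most $C\|u\|^2_{(z,z+d_z)}$. If $z=p_j$ and $Qu=0$, then $[u,\Psi_j]=0$, and (B3) gives $d_z^{-1}|u(z)|^2\le C\|u\|_{U_j}^2$. Summing over $z$, we get
\[
Wu\in\HH,\qquad\|Wu\|_\HH\le C\|u\|_\HH\qquad\text{for }u\in(I-Q)\HH .
\]
Therefore Lemma \ref{l:heinz} applies to the Hermitian form
\[
[W(I-Q)u,(I-Q)v]=\langle(I-Q)W(I-Q)u,Kv\rangle .
\]
As $JW\ge I$, this proves the first inequality in \eqref{compl}.

For the second, let $u_0=(I-Q)u$ and $v=(\sgn K)u_0\in\HH$. Then $\|v\|_*=\|u_0\|_*$ and
\[
\|u_0\|_*^2=[u_0,v]=[u,(I-Q)v]\le C\|u\|\|u_0\|_* .
\]

\textbf{4. Spectral localization.} Let $k$ correspond to $(N,n)$. By (B3),
\[
\|v_k^\sigma\|_\HH\le C\ep_N^{-1/2},\qquad\|Kv_k^\sigma\|_\HH\le C\ep_N^{1/2}.
\]
The function $G_n^\sigma$ is supported in $\Omega_N$, so $KG_n^\sigma=\ep_NK_{\varrho_N}G_n^\sigma$. For $\lambda\notin\Delta_k$ we have $|\lambda^{-1}-\sigma\ep_N\kappa_n|>\ep_N\gamma$. Hence (B4) and the spectral theorem in $\HH$ give $\|(I-E(\Delta_k))G_n^\sigma\|_\HH\le16^{-N}$. It follows that
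\[
\|(I-E(\Delta_k))v_k^\sigma\|_\HH\le2\cdot16^{-N}\ep_N^{-1/2}.
\]
Now \eqref{star} yields
\begin{equation}\label{loc}
\|v_k^\sigma\|_*\le C,\qquad\|(I-E(\Delta_k))v_k^\sigma\|_*\le C\,4^{-N}.
\end{equation}

\textbf{5. Proof of (i).} Every partial sum projection has the form $P=E(\Lambda)$, where $(-R,R)\subset\Lambda\subset[-R,R]$ for some $R$. Let $k_0$ be the first index with $\Delta_{k_0}\not\subset\Lambda$. By \eqref{order}, $\Delta_k\cap\Lambda=\emptyset$ for $k>k_0$. Write $\iota=(k,\sigma)$ and $v_\iota=v_k^\sigma$, and put
\[
e_\iota=Pv_\iota-v_\iota\quad(k<k_0),\qquad e_\iota=Pv_\iota\quad(k\ge k_0).
\]
By \eqref{star} and \eqref{loc}, $\|e_\iota\|_*\le C4^{-N}$ for $k\ne k_0$, and $\|e_\iota\|_*\le C$ for $k=k_0$. Each $N$ corresponds to $2N$ indices $\iota$, so
\begin{equation}\label{sum}
\sum_\iota\|e_\iota\|_*^{1/2}\le C
\end{equation}
with $C$ independent of $P$. The symmetry of $P$ and the orthogonality of the $v_\iota$ give $[e_\iota,v_\nu]=[v_\iota,e_\nu]$. Hence
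\begin{equation}\label{mat}
|[e_\iota,v_\nu]|\le C\min(\|e_\iota\|_*,\|e_\nu\|_*)\le C\|e_\iota\|_*^{1/2}\|e_\nu\|_*^{1/2}.
\end{equation}

Let $f,g\in\HH$ have compact supports and $\|f\|=\|g\|=1$. Write
\[
f=f_0+\sum_\iota c_\iota v_\iota,\qquad g=g_0+\sum_\iota c'_\iota v_\iota,
\]
where $f_0=(I-Q)f$ and $g_0=(I-Q)g$. The sums are finite. By \eqref{Qk} and \eqref{compl}, the numbers $|c_\iota|$, $|c'_\iota|$, $\|f_0\|_*$ and $\|g_0\|_*$ are bounded by $C$. We have $Pf=Pf_0+\sum c_\iota e_\iota+Q_{k_0-1}f$, the same for $g$, and $[f_0,v_\iota]=0$. Therefore
\begin{multline*}
[Pf,g]=[Q_{k_0-1}f,g]+[f_0,Pg_0]+\sum_\nu\overline{c'_\nu}\,[f_0,e_\nu]\\
+\sum_\iota c_\iota[e_\iota,g_0]+\sum_{\iota,\nu}c_\iota\overline{c'_\nu}\,[e_\iota,v_\nu].
\end{multline*}
The first term is bounded by \eqref{Qk}, the next three by \eqref{star} and \eqref{sum}, and the last by \eqref{sum} and \eqref{mat}. The functions $f,g$ considered are dense in the unit sphere of $\H$. Hence $\|P\|\le C$, which proves (i).

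\textbf{6. Proof of (ii) and (iii).} Take $u=\ep_N^{-1/2}\Phi_1$ from the $N$th chain. By (B2), $\|u\|^2\ge C^{-1}\sqrt N$. By (B3) and \eqref{star},
\begin{equation}\label{bad}
\|u\|_*^2\le\|u\|_\HH\|Ku\|_\HH\le C .
\end{equation}
So the two norms are not equivalent, and Proposition \ref{p:eq} completes the proof.\hfill$\square$

\subsection{Proof of Lemma \ref{l:chain}.}\label{ss:chain}

We first construct the chain from point masses and then smooth it.

\textbf{1. One cell.} Let $0<h\le1/4$ and put
\[
a=1+\tanh h,\qquad b=\coth h+\coth(1-h).
\]
Then $1\le a\le2$ and $1\le hb\le2$. Define an even function $\phi$ and an odd function $\psi$ by
\[
\sqrt{2a}\,\phi(t)=\begin{cases}\dfrac{\cosh t}{\cosh h},&0\le t\le h,\\[2mm] e^{h-t},&t\ge h,\end{cases}
\qquad
\sqrt{2b}\,\psi(t)=\begin{cases}\dfrac{\sinh t}{\sinh h},&0\le t\le h,\\[2mm]\dfrac{\sinh(1-t)}{\sinh(1-h)},&h\le t\le1,\\[2mm]0,&t\ge1.\end{cases}
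\]
Both solve $u''=u$ away from $\pm h$ and $\pm1$. Computing the jumps of their derivatives, we find for $u\in\HH$
\begin{align}
\langle u,\phi\rangle&=\sqrt{a/2}\,\big(u(h)+u(-h)\big),\label{phi}\\
\langle u,\psi\rangle&=\sqrt{b/2}\,\big(u(h)-u(-h)\big)-\frac{u(1)-u(-1)}{\sqrt{2b}\,\sinh(1-h)} .\notag
\end{align}
In particular, $\phi$ and $\psi$ are orthonormal in $\HH$. Let $\mu^h$ be the odd measure supported in $\{\pm h,\pm1\}$ with
\[
\mu^h(\{h\})=\sqrt{ab},\qquad\mu^h(\{1\})=-\sqrt{\frac ab}\,\frac{e^{1-h}}{\sinh(1-h)} .
\]
Substitution gives
\begin{gather}
\int u\psi\,d\mu^h=\langle u,\phi\rangle,\qquad\int u\phi\,d\mu^h=\langle u,\psi\rangle,\label{swap}\\
\int\psi^2d|\mu^h|=\sqrt{a/b},\qquad\sqrt{b/a}\le\int\phi^2d|\mu^h|\le C\sqrt{b/a}.\label{size}
\end{gather}
By \eqref{swap}, $K_{\mu^h}$ interchanges $\phi$ and $\psi$. So $\phi+\sigma\psi$ is an eigenvector with the eigenvalue $\sigma=\pm1$. This eigenvalue is simple, because a solution of $-u''+u=\sigma u\mu^h$ in $\HH$ is determined by its restriction $ce^t$ to $t<-1$. We also note that
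\[
\phi(t)=\frac{\tau}{\sqrt2}\,e^{-|t|}\quad\text{for }|t|\ge h,\qquad\tau=\sqrt a\,\cosh h\ge1 .
\]

\textbf{2. Coupling of the cells.} Let $\eta>0$ be small, and let $\tau_j$ be the value of $\tau$ for $h=h_j$. Define the centres by
\[
p_1=0,\qquad p_{j+1}-p_j=\log(\tau_j\tau_{j+1}/\eta).
\]
Let $\phi_j,\psi_j,\mu_j$ be the objects of Step 1 for $h=h_j$, translated to $p_j$. Put $K_j=K_{\mu_j}$ and $\mu=\sum_j\mu_j$. In this step the $O$-terms refer to $\eta\to0$ with $N$ fixed, and vectors are measured in $\HH$.

For $i\ne j$, the supports of the $\psi_j$ and formula \eqref{phi} give
\[
\langle\psi_j,\psi_i\rangle=\langle\psi_j,\phi_i\rangle=0,\qquad
\langle\phi_j,\phi_i\rangle=\tau_i\tau_je^{-|p_i-p_j|}.
\]
Fix $\sigma$ and put $f_j=2^{-1/2}(\phi_j+\sigma\psi_j)$. Then $\|f_j\|_\HH=1$, $K_jf_j=\sigma f_j$, and
\[
\langle f_j,f_i\rangle=\eta/2\quad(|i-j|=1),\qquad\langle f_j,f_i\rangle=O(\eta^2)\quad(|i-j|>1).
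\]
The essential point is that the overlap $\eta/2$ is the same for both values of $\sigma$.

The range of $K_i$ is spanned by the four functions $e^{-|t-x|}$ with $x\in\operatorname{supp}\mu_i$. Hence the restriction of $K_l$ to $\ran K_i$ has norm $O(\eta)$ for $l\ne i$.

Fix $n$, and put
\[
F=\sum_js_n(j)f_j,\qquad c_n=\cos\frac{\pi n}{N+1},\qquad\kappa_n=1+\eta c_n .
\]
Then $K_iF=\sigma s_n(i)f_i+g_i$, where
\[
g_i=\sum_{j\ne i}s_n(j)K_if_j\in\ran K_i,\qquad g_i=O(\eta).
\]
With $s_n(0)=s_n(N+1)=0$ we have
\[
\langle g_i,f_i\rangle=\frac{\sigma\eta}2\big(s_n(i-1)+s_n(i+1)\big)+O(\eta^2)=\sigma\eta c_ns_n(i)+O(\eta^2).
\]
The operator $K_i$ is a translate of an operator independent of $\eta$, and $\sigma$ is a simple eigenvalue of it. So there is $\xi_i\in\ran K_i$ with $\xi_i=O(\eta)$ and
\[
g_i-\langle g_i,f_i\rangle f_i=(K_i-\sigma)\xi_i .
\]
Summing over $i$, we obtain
\[
(K_\mu-\sigma\kappa_n)F=\sum_i(K_i-\sigma)\xi_i+O(\eta^2).
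\]
Also $(K_\mu-\sigma\kappa_n)\xi_i=(K_i-\sigma)\xi_i+O(\eta^2)$. Thus the vector $\widetilde F=F-\sum_i\xi_i$ satisfies
\begin{equation}\label{quasi}
\widetilde F-F=O(\eta),\qquad(K_\mu-\sigma\kappa_n)\widetilde F=O(\eta^2).
\end{equation}

\textbf{3. Cut-offs.} Put $\gamma=\eta^{3/2}$, $T=\frac13\log(1/\eta)$ and $U_j=[p_j-T,p_j+T]$. The gaps between these intervals have length at least $T$. Let $\chi$ be even, equal to $1$ on $[0,T-1]$, linear on $[T-1,T]$, and zero for $t\ge T$. Put $\Phi_j(t)=\chi(t-p_j)\phi_j(t)$. Then $\|\Phi_j-\phi_j\|_\HH\to0$ as $\eta\to0$.

Now fix $\eta$ so small that $T\ge3$, the conditions of the lemma on $\kappa_n$ and $\gamma$ hold, and, by \eqref{quasi},
\begin{equation}\label{strict}
\Big\|\widetilde F-2^{-1/2}\sum_js_n(j)(\Phi_j+\sigma\psi_j)\Big\|_\HH<\theta,\qquad
\|(K_\mu-\sigma\kappa_n)\widetilde F\|_\HH<\theta\gamma
\end{equation}
for all $n$ and $\sigma$. Replace each $\widetilde F$ by a compactly supported function $G_n^\sigma$ for which \eqref{strict} still holds. Let $\Omega$ contain the supports of these functions and the interval $[p_1-T-2,\,p_N+T+2]$.

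\textbf{4. Smoothing.} Choose $\varrho^0\in C_0^\infty(\R)$ that satisfies (B1), is odd about $p_j$ on $U_j$ for each $j$, and has in $\Omega$ exactly the zeros
\[
p_j-\tfrac12,\qquad p_j,\qquad p_j+\tfrac12,\qquad p_j+T+1\qquad(1\le j\le N).
\]
The masses of $\mu$ at $p_j-1$, $p_j-h_j$, $p_j+h_j$, $p_j+1$ have the signs $+,-,+,-$. These are also the signs of $\varrho^0$ at these points, and the points lie outside all the intervals $[z-d_z,z+d_z]$. Let $\omega_s$ be an even nonnegative mollifier supported in $[-s,s]$, and put
\[
\varrho=\mu*\omega_s+s\varrho^0 .
\]
For small $s$ this function satisfies (B1) and is odd about $p_j$ on $U_j$. Moreover, $|\varrho|=|\mu|*\omega_s+s|\varrho^0|$.

Bounded subsets of $W^{1,2}$ are uniformly H\"older continuous. Hence, as $s\to0$, we have $\varrho\to\mu$ and $|\varrho|\to|\mu|$ in the norms of the dual spaces of $W^{1,2}(U_j)$ and of $\HH$. Since $\HH$ is an algebra, $\|K_\varrho-K_\mu\|\to0$. By \eqref{swap}, $\nu_j:=\int\Phi_j\psi_j\varrho\to1$. Put $\Psi_j=\psi_j/\nu_j$.

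We check the remaining properties for sufficiently small $s$. The equalities in (B2) follow from parity and the choice of $\nu_j$. The inequalities in (B2) follow from \eqref{size}, since $\sqrt{b/a}$ is comparable to $h_j^{-1/2}=2w_j$. For (B3), formulas \eqref{phi} and \eqref{swap} give
\begin{gather*}
\Big|\int u\Phi_j\,d\mu\Big|=|\langle u,\psi_j\rangle|\le\|u\|_{U_j},\\
\Big|\int u\psi_j\,d\mu-\sqrt{2a}\,u(p_j)\Big|\le\sqrt{2h_j}\,\|u\|_{U_j},
\end{gather*}
where $a$ corresponds to $h_j$. These bounds persist, with larger absolute constants, when $\mu$ and $\psi_j$ are replaced by $\varrho$ and $\Psi_j$. Finally, (B4) follows from the strict inequalities \eqref{strict}.\hfill$\square$

\begin{remark}
The weight constructed here vanishes to infinite order at $1$. We do not know whether a conditional basis can occur when $|r|$ is bounded above and away from zero.
\end{remark}

\section{Volkmer's inequality without a basis}\label{s:vol}

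We return to the interval $(-1,1)$. Volkmer \cite{Vo} observed that the Riesz basis property implies the inequality
\begin{equation}\label{V}
\|v\|^2\le C\|v\|_\HH\|f\|_{L^2(-1,1)}\qquad\text{whenever }v\in\HH\text{ and }f'=rv .
\end{equation}
For odd weights with one turning point the converse is true as well; see \cite{Ko14}. Taking $f=-(Kv)'$ and using \eqref{bad}, we see that the weight of Theorem \ref{t:ex} violates \eqref{V}. Thus the Schauder basis property does not imply \eqref{V}. The reverse implication also fails.

\begin{theorem}\label{t:vol}
Let $\ell(x)=1-\log|x|$ and
\[
r(x)=\frac1{x\ell(x)^2}\quad(x<0),\qquad
r(x)=\frac1{x\ell(x)^2}+\frac3{2x\ell(x)^{5/2}}\quad(x>0).
\]
Then:
\begin{description}
\item[(i)] inequality \eqref{V} holds;
\item[(ii)] the eigenfunctions of \eqref{eq} are not a Schauder basis in any order.
\end{description}
\end{theorem}

\begin{proof}
For $0<x\le1$ we have
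\[
I^-(x):=\int_{-x}^0|r|\,dt=\frac1{\ell(x)},\qquad
I^+(x):=\int_0^x|r|\,dt=\frac1{\ell(x)}+\frac1{\ell(x)^{3/2}} .
\]

\textbf{(i)} Put $a=\|f\|_{L^2(-1,1)}$ and $b=\|v\|_\HH$; we may assume that $ab\ne0$. Since
\[
\|v\|^2=-2f(0)\overline{v(0)}-\int_{-1}^1(\sgn x)f\overline{v'}\,dx,
\]
it suffices to prove that $|f(0)v(0)|\le Cab$.

Let $0<h\le1$, $L=\ell(h)$ and $\Gamma=ah^{-1/2}+bh^{1/2}L^{-2}$. Choose $x\in(h/2,h)$ with $|f(\pm x)|^2\le2a^2/h$. Then $L\le\ell(x)\le2L$. For $|t|\le h$ we have $|v(t)-v(0)|\le b|t|^{1/2}$ and $|r(t)|\le C|t|^{-1}L^{-2}$. Integrating $f'=rv$ from $0$ to $\pm x$, we get
\[
|f(0)+v(0)I^\pm(x)|\le C\Gamma .
\]
Subtraction gives $|v(0)|\le C\Gamma L^{3/2}$, and then $|f(0)|\le C\Gamma L^{1/2}$.

If $a\le b$, choose $h$ with $hL^{-2}=a/b$. Then $|f(0)v(0)|\le C\Gamma^2L^2=4Cab$. If $a>b$, take $h=1$. Then $|f(0)|\le Ca$, while $|v(0)|\le b$.

\textbf{(ii)} Put $I=I^++I^-$. By Parfenov's necessary condition (see \cite[Theorem 3.1(ii)]{CFK}), the Riesz basis property requires numbers $t\in(0,1]$ and $c<1/4$ such that
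\[
I^-(tx)I^+(tx)\le c\,I(tx)I(x),\qquad0<x<1 .
\]
For our weight, $I^-(tx)I^+(tx)/(I(tx)I(x))\to1/4$ as $x\to0$, for every $t$. So there is no Riesz basis of eigenfunctions, and Theorem \ref{t:fin} gives (ii).
\end{proof}

\begin{remark}
It is stated in \cite{Ko14} (we refer to the arXiv version), and quoted in \cite{CDT}, that for one turning point \eqref{V} is equivalent to a Weyl function condition which in our notation is \eqref{D}. Step 3 of the proof of Proposition \ref{p:lrg} shows that \eqref{D} implies the Riesz basis property. Hence, by Theorem \ref{t:vol}, \eqref{D} is not necessary for \eqref{V} in general. The sufficiency of \eqref{D} and the results of \cite{Ko14} for odd weights are not affected by this example.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AP} N.~L.~Abasheeva and S.~G.~Pyatkov, Counterexamples in indefinite Sturm--Liouville problems, \emph{Siberian Adv. Math.} 7 (1997), 1--8.

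\bibitem{Ba} K.~I.~Babenko, On conjugate functions, \emph{Dokl. Akad. Nauk SSSR} 62 (1948), 157--160.

\bibitem{Be} R.~Beals, Indefinite Sturm--Liouville problems and half-range completeness, \emph{J. Differential Equations} 56 (1985), 391--407.

\bibitem{BSS} R.~Beals, D.~H.~Sattinger and J.~Szmigielski, Acoustic scattering and the extended Korteweg--de Vries hierarchy, \emph{Adv. Math.} 140 (1998), 190--206.

\bibitem{CDT} B.~\'Curgus, V.~Derkach and C.~Trunk, Indefinite Sturm--Liouville operators in polar form, \emph{Integral Equations Operator Theory} 96 (2024); arXiv:2101.00104.

\bibitem{CFK} B.~\'Curgus, A.~Fleige and A.~Kostenko, The Riesz basis property of an indefinite Sturm--Liouville problem with non-separated boundary conditions, \emph{Integral Equations Operator Theory} 77 (2013), 533--557; arXiv:1306.1329.

\bibitem{CL} B.~\'Curgus and H.~Langer, A Krein space approach to symmetric ordinary differential operators with an indefinite weight function, \emph{J. Differential Equations} 79 (1989), 31--61.

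\bibitem{F98} A.~Fleige, A counterexample to completeness properties for indefinite Sturm--Liouville problems, \emph{Math. Nachr.} 190 (1998), 123--128.

\bibitem{F09} A.~Fleige, A failing eigenfunction expansion associated with an indefinite Sturm--Liouville problem, in: \emph{Oper. Theory Adv. Appl.}, Birkh\"auser, Basel.

\bibitem{Ja} R.~C.~James, Super-reflexive spaces with bases, \emph{Pacific J. Math.} 41 (1972), 409--419.

\bibitem{KK} I.~M.~Karabash and A.~S.~Kostenko, Indefinite Sturm--Liouville operators with the singular critical point zero, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 138 (2008), 801--820.

\bibitem{Ko13} A.~Kostenko, The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality, \emph{Adv. Math.} 246 (2013), 368--413.

\bibitem{Ko14} A.~Kostenko, On a necessary aspect for the Riesz basis property for indefinite Sturm--Liouville problems, \emph{Math. Nachr.} 287 (2014), 1710--1732; arXiv:1202.2444.

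\bibitem{La} H.~Langer, Spectral functions of definitizable operators in Krein spaces, in: \emph{Lecture Notes in Math.} 948, Springer, 1982, 1--46.

\bibitem{Pa} A.~I.~Parfenov, On an embedding criterion for interpolation spaces and application to indefinite spectral problems, \emph{Siberian Math. J.} 44 (2003), 638--644.

\bibitem{Se} A.~V.~Semenov, Schauder exponential basis which is not Riesz, arXiv:2611.10799 (2026).

\bibitem{Vo} H.~Volkmer, Sturm--Liouville problems with indefinite weights and Everitt's inequality, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 126 (1996), 1097--1112.

\end{thebibliography}
\end{document}
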